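\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{comments}{Comments}

\newcommand{\X}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hQ}{\widehat Q}
\newcommand{\Zs}{Z_{\mathrm s}}
\newcommand{\Ze}{Z_{\mathrm e}}

\begin{document}

\title[Entropic curvature of permutations and multislices]{Entropic curvature of optimal order\\ for permutations and multislices}
\author{Claude}
\date{Autonomous unpublished manuscript}

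\begin{abstract}
Samson bounded from below the entropic curvature of the discrete hypercube and of its slices along Schr\"odinger bridges at zero temperature, and announced the bound $4/n^2$ for the symmetric group $S_n$ with the transposition distance. We determine the order of this curvature for every multislice. For $S_n$ it lies between $5/(2(n-1))$ and $12/(n-1)$. On the hypercube and its slices, we keep Samson's constants and enlarge his quadratic cost to $d(d-1)$.

The same local inequality gives convexity of the entropy at exact midpoints. This proves the curved Brunn--Minkowski inequality on $S_n$ conjectured by Neeranartvong, Novak and Sothanaphan. We also obtain Talagrand's convex distance inequality for permutations with constant $8$ in place of $16$. Finally, we show that the Erbar--Maas curvature of random transpositions has the smaller order $1/(n\log n)$, which answers a question of Erbar, Maas and Tetali.
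\end{abstract}

\maketitle

Section 1 recalls the notion of entropic curvature introduced in \cite{Sam22} and explains why the existing estimates lose a factor $n$ on the symmetric group. The results are stated in Section 2, each followed by comments on its consequences and on earlier work.

The proofs are in Section 3. The main new step is Proposition \ref{key}, in which the forward and backward parts of the second derivative of the entropy are estimated together. Two elementary estimates and the computations on general bridges are deferred to the appendices.

\tableofcontents

\section{Introduction: entropic curvature and transpositions}

Let $\X$ be the vertex set of a finite connected graph with graph distance $d$. Let $L$ be a Markov generator whose jump rates are positive exactly on the edges, and which is reversible for a positive measure $m$. We write $[x,y]$ for the union of the geodesics from $x$ to $y$, and $\Pc(\X)$ for the set of probability measures on $\X$. The relative entropy is $H(\nu|m):=\sum_z\nu(z)\log(\nu(z)/m(z))$. For $\nu_0,\nu_1\in\Pc(\X)$, the set of their couplings is $\Pi(\nu_0,\nu_1)$, and $W_p^p(\nu_0,\nu_1)$ is the minimum of $\iint d^p\,d\pi$ over this set.

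At temperature $\gamma>0$, the static Schr\"odinger problem asks for the element of $\Pi(\nu_0,\nu_1)$ of least entropy relative to $R^\gamma(x,y):=m(x)e^{\gamma L}(x,y)$. L\'eonard \cite{Leo16} proved that, as $\gamma\to0$, the minimizer converges to a $W_1$-optimal coupling $\hpi$. The \emph{Schr\"odinger bridge at zero temperature} from $\nu_0$ to $\nu_1$ is the $W_1$-geodesic
\begin{equation}\label{bridge}
\hQ_t(z):=\sum_{x,y:\ z\in[x,y]}\hpi(x,y)\,
\frac{L^{d(x,z)}(x,z)\,L^{d(z,y)}(z,y)}{L^{d(x,y)}(x,y)}\binom{d(x,y)}{d(x,z)}t^{d(x,z)}(1-t)^{d(z,y)} .
\end{equation}
The following discrete form of the Lott--Sturm--Villani condition \cite{LV09,Stu06} is due to Samson \cite{Sam22}.

\begin{definition}
The relative entropy is \emph{$C$-displacement convex} on $(\X,d,m,L)$ if, for all $\nu_0,\nu_1\in\Pc(\X)$ and $t\in(0,1)$,
\begin{equation}\label{convex}
H(\hQ_t|m)\le(1-t)H(\nu_0|m)+tH(\nu_1|m)-\frac{t(1-t)}2\,C(\hpi).
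\end{equation}
The \emph{$W_1$-entropic curvature} is the largest $K$ for which one can take $C(\hpi)=KW_1^2(\nu_0,\nu_1)$.
\end{definition}

We also use the quadratic cost of \cite{RS} and, when $\X$ consists of words of length $n$, a weak transport cost:
\[
T(\pi):=\iint d(x,y)\big(d(x,y)-1\big)\,d\pi(x,y),\qquad
\widetilde T_\to(\pi):=\int\sum_{i=1}^n\pi(y_i\ne x_i\,|\,x)^2\,d\nu_0(x).
\]
The cost $\widetilde T_\leftarrow$ is defined by exchanging the two marginals.

On the slice $\{x\in\{0,1\}^n:\sum x_i=k\}$, Theorem 2.7 of \cite{Sam22} gives \eqref{convex} with the constant $4/\min(k,n-k)$ in front of $W_1^2$ or of $\iint c_2(d)\,d\hpi$, where
\begin{equation}\label{c2}
c_2(d)=\max\big\{d(d-1)/2,\ d^2-2d(1+\log d)\big\}.
\end{equation}
Theorem 2.5 of the same paper gives the constant $4/n$ on the hypercube. Earlier results for binomial interpolations are in \cite{GRST14,Hil14a,Hil14b}.

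For the symmetric group generated by all transpositions, the known lower bounds are of order $n^{-2}$, although the diameter is $n-1$. The bound $4/n^2$ for the $W_1$-entropic curvature is announced in \cite{Sam22}. The curved Brunn--Minkowski inequality is proved in \cite{NNS} with constant $4\log2/(n-1)^2$. For the Erbar--Maas curvature \cite{EM12}, the bound is $4/(n(n-1))$ \cite{EMT15,FM16}.

The closest work to ours is that of Rapaport and Samson \cite{RS}. For the counting measure, their local criterion gives \eqref{convex} with $C=-2\log(K_0)\,T$. Here $K_0$ is the supremum, over the vertices $z$ and the probability vectors $\alpha$ on the neighbours of $z$, of
\[
\sum_{z'':\,d(z,z'')=2}k(z,z'')\prod_{z':\,z\sim z'\sim z''}\alpha(z')^{2/k(z,z'')},
\]
and $k(z,z'')$ is the number of common neighbours. On $S_n$ the uniform vector shows that $K_0\ge1-1/\binom n2$, so this criterion cannot go beyond the order $n^{-2}$. They also introduce a finer, non-local constant which involves both ends of each geodesic of length two, and they list the transposition model among the examples left untreated.

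Our argument also uses both ends, through the following observation. Two overlapping transpositions generate a copy of $S_3$, whose Cayley graph is $K_{3,3}$. Suppose that an optimal transport moves mass from $z$ to another vertex $z''$ on the same side of $K_{3,3}$. The forward estimate is tight only if the third vertex of that side is also a destination for $z$. The backward estimate is tight only if it is also an origin for $z''$. Optimality forbids it from being both.

\section{Main results: curvature bounds for multislices and permutations}

\subsection{Multislices and the symmetric group}
Let $q\ge2$, and let $\kappa=(\kappa_1,\dots,\kappa_q)$ be integers with $\kappa_1\ge\dots\ge\kappa_q\ge1$ and sum $n$. The \emph{multislice} $\X_\kappa$ is the set of words of length $n$ in which each letter $j$ occurs $\kappa_j$ times. Two distinct words are neighbours if they differ by a transposition of two sites. We take $L(x,y)=1$ for neighbours, and $\mu$ denotes the uniform probability measure. Set
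\[
D:=n-\kappa_1 .
\]
The case $q=2$ is the Bernoulli--Laplace model, with $D=\min(k,n-k)$. The case $q=n$ is $S_n$, with $D=n-1$.

\begin{theorem}\label{main}
Let
\[
K_\kappa:=\frac4D\quad\text{if }q=2,\qquad\qquad K_\kappa:=\max\Big\{\frac2D,\ \frac5{2(n-1)}\Big\}\quad\text{if }q\ge3 .
\]
On $(\X_\kappa,d,\mu,L)$, the relative entropy is $C$-displacement convex with
\[
C(\hpi)=\max\Big\{K_\kappa W_1^2(\nu_0,\nu_1),\ K_\kappa T(\hpi),\ \tfrac12\widetilde T_\to(\hpi),\ \tfrac12\widetilde T_\leftarrow(\hpi)\Big\}.
\]
Conversely, the $W_1$-entropic curvature of $\X_\kappa$ is at most $23/D$, and that of $S_n$ is at most $12/(n-1)$.
\end{theorem}

\begin{comments}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The curvature is thus of order $1/D$, uniformly in the number of letters and in their multiplicities. On $S_n$ this improves the bound announced in \cite{Sam22} by a factor of order $n$. We do not determine the best numerical constant for $q\ge3$.

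\item For $q=2$, the $W_1^2$ bound is that of \cite[Theorem 2.7]{Sam22}. The second bound is stronger than the one given there, because $d(d-1)>c_2(d)$ for $d\ge2$. For the weak costs we claim nothing new when $q=2$.

\item We have $H(\hQ_t|\mu)\ge0$ and $T(\hpi)\ge W_2^2-W_1$. Taking $\nu_1=\mu$ and $t\to1$ in \eqref{convex} therefore gives
\[
W_2^2(\nu,\mu)-W_1(\nu,\mu)\le\tfrac45(n-1)\,H(\nu|\mu),\qquad\nu\in\Pc(S_n).
\]
A curved Pr\'ekopa--Leindler inequality with cost $K_\kappa d(d-1)$ follows from \cite[Theorem 2.1]{Sam22}.

\item For a nonempty set $E\subset\X_\kappa$, let $\phi_E(x):=\min_{p\in\Pc(E)}\sum_ip(\{y:y_i\ne x_i\})^2$ be the squared convex distance to $E$. Apply \eqref{convex} with $t=1/2$, $C=\frac12\widetilde T_\to$ and $\nu_1=\mu(\cdot|E)$. This gives $\frac18\int\phi_E\,d\nu_0-H(\nu_0|\mu)\le-\log\mu(E)$. Choosing $\nu_0$ proportional to $e^{\phi_E/8}\mu$, we obtain
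\[
\int e^{\phi_E/8}\,d\mu\le\frac1{\mu(E)} .
\]
On $S_n$, Talagrand \cite[Theorem 5.1]{Tal95} proved this with $16$ in place of $8$. A transport proof of his inequality is in \cite{Sam17}.
\end{enumerate}
\end{comments}

\subsection{The discrete hypercube}
Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product probability measure with full support on $\{0,1\}^n$. Let $L$ flip the coordinate $z_i$ at rate $\mu_i(1-z_i)$.

\begin{theorem}\label{cube}
On $(\{0,1\}^n,d,\mu,L)$, the relative entropy is $C$-displacement convex with $C(\hpi)=\frac4nT(\hpi)$.
\end{theorem}

\begin{comments}
Theorem 2.5 of \cite{Sam22} has the constant $4/n$, shown there to be asymptotically optimal, with the smaller cost \eqref{c2}. The local criterion of \cite{RS} recalled above has the cost $T$, with the constant $-2\log(1-1/n)\sim2/n$.
\end{comments}

\subsection{Exact midpoints and the Brunn--Minkowski inequality}
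The measure $\hQ_{1/2}$ is spread over whole geodesics, so \eqref{convex} does not directly bound the number of midpoints. Call $z$ a \emph{midpoint} of $x$ and $y$ if $z\in[x,y]$ and $|d(x,z)-d(z,y)|\le1$. For $E,F\subset\X$, let $M(E,F)$ be the set of midpoints of pairs in $E\times F$, and let $d(E,F):=\min_{E\times F}d$.

\begin{theorem}\label{mid}
Let $\X=\X_\kappa$ and $\delta=\max\{\frac2{n-1},\frac3{2D}\}$, or let $\X=\{0,1\}^n$ and $\delta=\frac2n$. Let $\mu$ be uniform. For all $\nu_0,\nu_1\in\Pc(\X)$ there is a random geodesic $(\Gamma_0,\dots,\Gamma_\ell)$, of random length $\ell$, whose endpoints form a $W_1$-optimal coupling of $\nu_0$ and $\nu_1$, and such that the laws $\nu_-$ of $\Gamma_{\lfloor\ell/2\rfloor}$ and $\nu_+$ of $\Gamma_{\lceil\ell/2\rceil}$ satisfy
\begin{equation}\label{midH}
H(\nu_-|\mu)+H(\nu_+|\mu)\le H(\nu_0|\mu)+H(\nu_1|\mu)-\delta\,\E\lfloor\ell^2/4\rfloor .
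\end{equation}
Moreover, for all nonempty $E,F\subset\X$,
\begin{equation}\label{BM}
\log|M(E,F)|\ge\frac12\log|E|+\frac12\log|F|+\frac K8\,d(E,F)^2,\qquad K=\frac{8\delta}9 .
\end{equation}
\end{theorem}

\begin{comments}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On $S_n$ we get $K=16/(9(n-1))$. Neeranartvong, Novak and Sothanaphan \cite{NNS} conjectured \eqref{BM} with $K=c/(n-1)$ for some $c>0$, and reduced it to a conjectural concentration inequality. We do not use that reduction.

\item On the hypercube, Ollivier and Villani \cite{OV12} proved \eqref{BM} with $K=1/(2n)$ and asked about displacement convexity. Yancey \cite{Yan} gave a counterexample to a strong form of this property, and a partial result towards the weak form, in which one may choose the optimal plan. Inequality \eqref{midH} is such a weak form for $W_1$-optimal plans.

\item The use of the two rounded midpoints comes from the inequality on $\mathbb Z$ in \cite[Theorem 8]{GRST21}, which is an entropic version of a result of Klartag and Lehec \cite{KL19}.
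\end{enumerate}
\end{comments}

\subsection{The Erbar--Maas curvature of random transpositions}
Let $\Ric_n$ be the best lower bound for the Ricci curvature, in the sense of \cite{EM12}, of the random transposition walk on $S_n$ with generator $\binom n2^{-1}L$. Erbar, Maas and Tetali \cite{EMT15} proved that $\frac4{n(n-1)}\le\Ric_n\le\frac2{n-1}$ and asked for the correct order.

\begin{theorem}\label{EM}
There are absolute constants $c,c'>0$ such that, for all $n\ge3$,
\[
\frac c{n\log n}\le\Ric_n\le\frac{c'}{n\log n}.
\]
\end{theorem}

\begin{comments}
In \cite{Sam22} the two theories are compared through the inequality $\mathcal W^2\ge2W_1^2$ for the Erbar--Maas distance $\mathcal W$. On the hypercube and its slices, they give coefficients of the same order in front of $W_1^2$. By Theorems \ref{main} and \ref{EM}, on $S_n$ the coefficient obtained along Schr\"odinger bridges is larger by a factor of order $\log n$.
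\end{comments}

\section{Proofs of the main results}

\subsection{Strategy and general statements}
Given a $1$-Lipschitz function $u:\X\to\R$, write $z\to z'$ if $z\sim z'$ and $u(z')=u(z)+1$. Every directed path is a geodesic. If $u(y)-u(x)=d(x,y)$, then every geodesic from $x$ to $y$ is directed. Put
\[
N(z,z'):=L(z,z')\1_{z\to z'},\qquad N^*(z,z'):=L(z,z')\1_{z'\to z}.
\]
These operators are adjoint in $L^2(m)$, and
\begin{equation}\label{expN}
e^{tN}(x,y)=\frac{t^{d(x,y)}}{d(x,y)!}\,L^{d(x,y)}(x,y)\,\1_{u(y)-u(x)=d(x,y)} .
\end{equation}

Lemmas \ref{structure} and \ref{second} below are versions of computations in \cite{Leo16,Hil14a,Hil14b,Sam22}. We prove them in Appendix B.

\begin{lemma}\label{structure}
Let $R(x,y):=m(x)L^{d(x,y)}(x,y)/d(x,y)!$. The coupling $\hpi$ is the unique minimizer of $H(\cdot|R)$ among the $W_1$-optimal couplings. There are a $1$-Lipschitz function $u$ and functions $f,g\ge0$, with supports $\supp\nu_0$ and $\supp\nu_1$, such that
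\[
\hpi(x,y)=m(x)f(x)\,e^N(x,y)\,g(y).
\]
Every $W_1$-optimal coupling is carried by $\{u(y)-u(x)=d(x,y)\}$. Moreover $\hQ_t=f_tg_tm$, where $f_t:=e^{tN^*}f$ and $g_t:=e^{(1-t)N}g$.
\end{lemma}

The following notion lets us treat continuous and discrete time together. A \emph{system} $(u,Z,f,g)$ consists of a $1$-Lipschitz function $u$, a set $Z\subset\X$ such that
\[
z\to z'\to z''\ \text{ and }\ z,z''\in Z\quad\Longrightarrow\quad z'\in Z,
\]
and two positive functions $f,g$ on $Z$. On $Z$ we set $\rho:=fg$ and $Q:=\rho m$. For $z,z'\in Z$, the backward and forward rates are
\[
A(z,z'):=N^*(z,z')\frac{f(z')}{f(z)},\qquad B(z,z'):=N(z,z')\frac{g(z')}{g(z)} .
\]
They are set to zero for $z'\notin Z$, and their sums over $z'$ are denoted by $\bar A(z)$ and $\bar B(z)$.

A \emph{$2$-path} is a triple $p=(z,z',z'')$ in $Z$ with $z\to z'\to z''$. We call $(z,z'')$ its \emph{end pair}, and we put
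\begin{equation}\label{defw}
w_p:=m(z)f(z)L(z,z')L(z',z'')g(z'')=Q(z')A(z',z)B(z',z''),\qquad
\Lambda_p:=\log\frac{\rho(z)\rho(z'')}{\rho(z')^2}.
\end{equation}
Let $\Zs$ be the set of starting points of $2$-paths, and $\Ze$ the set of their final points.

\begin{lemma}\label{second}
Let $t\in(0,1)$ and $Z:=\supp\hQ_t$. Then $(u,Z,f_t,g_t)$ is a system, and for this system
\begin{equation}\label{H2}
\frac{d^2}{dt^2}H(\hQ_t|m)=\int(\bar A^2+\bar B^2)\,d\hQ_t-\sum_pw_p(2-\Lambda_p),
\end{equation}
\begin{equation}\label{action}
\int(\bar A+\bar B)^2\,d\hQ_t\ge4\max\big\{W_1^2(\nu_0,\nu_1),\,T(\hpi)\big\}.
\end{equation}
\end{lemma}

In other notation, the right-hand side of \eqref{H2} is the sum of the two lower bounds of \cite[Theorem 3.5]{Sam22}. The function $t\mapsto H(\hQ_t|m)$ is continuous on $[0,1]$. Hence \eqref{convex} holds as soon as \eqref{H2} is at least $C(\hpi)$ for all $t\in(0,1)$.

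As in \cite{RS}, we group the $2$-paths according to their end pair and take geometric means over the middle points.

\begin{lemma}\label{interval}
Let $(z,z'')$ be an end pair, and let $z'$ range over the $k$ common neighbours of $z$ and $z''$. Assume that $L(z,z')L(z',z'')$ does not depend on $z'$, and that $\prod_{z'}m(z')^{2/k}=m(z)m(z'')$. Set
\[
\alpha:=Q(z'')\prod_{z'}A(z'',z')^{2/k},\qquad\beta:=Q(z)\prod_{z'}B(z,z')^{2/k}.
\]
Then, for all $\lambda,\lambda'>0$,
\[
\sum_{p=(z,z',z'')}w_p\big(2+\log(\lambda\lambda')-\Lambda_p\big)\le\lambda\,k\alpha+\lambda'\,k\beta .
\]
\end{lemma}

\begin{proof}
All $k$ triples are $2$-paths, and they have the same weight $w$. By reversibility, $Q(z')A(z',z)=Q(z)B(z,z')$ and $Q(z')B(z',z'')=Q(z'')A(z'',z')$. Therefore
\[
w^2=\frac{Q(z)Q(z'')}{Q(z')^2}\cdot Q(z'')A(z'',z')^2\cdot Q(z)B(z,z')^2 .
\]
Take logarithms and sum over $z'$. By the assumption on $m$, this gives $\sum_p\Lambda_p=k\log(w^2/(\alpha\beta))$. It remains to apply $w(1+\log(s/w))\le s$ with $s=\lambda\alpha$ and with $s=\lambda'\beta$.
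\end{proof}

The two assumptions hold on multislices, and on the hypercube with a product measure.

\subsection{Application to the different spaces}

\subsubsection{Multislices}
Multiplying $m$ by a constant changes neither the bridge nor \eqref{convex}, so we let $m$ be the counting measure. We identify a transposition $\tau$ with a pair of sites, and write $z\tau$ for the word $z$ with these two sites exchanged. The pair $\{i,j\}$ is \emph{active} at $z$ if $z_i\ne z_j$. The map $\tau\mapsto z\tau$ is a bijection from the active pairs to the neighbours of $z$. A triple of sites is \emph{rainbow} if it carries three distinct letters.

Two rearrangements of three letters which are not all distinct are equal or adjacent. Hence a pair $(z,z'')$ at distance two is of one of the following types.
\begin{itemize}
\item \emph{Type I.} The words differ at four sites. Each geodesic is $(z,z\tau,z\tau\tau')$ with $\tau,\tau'$ disjoint and active at $z$. The map $(\tau,\tau')\mapsto(\tau',\tau)$ permutes these geodesics.
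\item \emph{Type II.} The words differ by a rotation of a rainbow triple. There are three geodesics. Each of the three pairs in the triple occurs once as the first transposition and once as the second.
\end{itemize}

For $c\in[0,1]$ and pairs $\tau,\tau'$ active at $z$, define
\[
G^c(\tau,\tau')=G_z^c(\tau,\tau'):=
\begin{cases}0&\text{if }\tau\cap\tau'=\emptyset,\\ c&\text{if }\tau\cup\tau'\text{ is a rainbow triple},\\ 1&\text{otherwise.}\end{cases}
\]
We use the same symbol for the associated symmetric bilinear form. We regard $A$ and $B$ as vectors with coordinates $A_\tau(z)=A(z,z\tau)$ and $B_\tau(z)=B(z,z\tau)$. With sums over ordered pairs $(\tau,\tau')$,
\begin{equation}\label{budget}
\bar B^2-G^b(B,B)=\sum_{\tau\cap\tau'=\emptyset}B_\tau B_{\tau'}+(1-b)\sum_{\tau\cup\tau'\ \mathrm{rainbow}}B_\tau B_{\tau'}\ \ge0 .
\end{equation}

\begin{proposition}\label{key}
Let $a,b,c\in[0,1)$ satisfy $2(1-a)(1-b)\ge e^{2c}$. For every system on $\X_\kappa$,
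\[
\sum_pw_p(2-\Lambda_p)+2\sum_ZQ\,G^c(A,B)\le\sum_{\Ze}Q\big(\bar A^2-G^a(A,A)\big)+\sum_{\Zs}Q\big(\bar B^2-G^b(B,B)\big).
\]
\end{proposition}

\begin{proof}
The product $Q(z')A_\tau(z')B_{\tau'}(z')$ vanishes unless $p=(z'\tau,z',z'\tau')$ is a $2$-path, and then it equals $w_p$. In that case $G^c_{z'}(\tau,\tau')$ is $0$ for type I and $c$ for type II. So the left-hand side equals
\begin{equation}\label{lhs}
\sum_{p\text{ of type I}}w_p(2-\Lambda_p)+\sum_{p\text{ of type II}}w_p(2+2c-\Lambda_p).
\end{equation}

For an end pair $(z,z'')$ of type I, apply Lemma \ref{interval} with $\lambda=\lambda'=1$. The product of $B_\tau(z)B_{\tau'}(z)$ over the $k$ geodesics is $\prod_{z'}B(z,z')^2$. The arithmetic--geometric mean inequality gives
\[
k\beta\le Q(z)\sum_{(\tau,\tau'):\ z\tau\tau'=z''}B_\tau(z)B_{\tau'}(z).
\]
For fixed $z$, the sum of these terms over $z''$ is at most $Q(z)$ times the first sum in \eqref{budget}. The terms $k\alpha$ are bounded in the same way at $z''$.

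Now let $(z,z'')$ be an end pair of type II, and let $z^*$ be the third word obtained by rotating the same triple. Put $s=2$ if $(z,z^*)$ is an end pair, and $s=1$ otherwise. Put $r=2$ if $(z^*,z'')$ is an end pair, and $r=1$ otherwise. If $s=2$, then $u(z^*)=u(z)+2$. If $r=2$, then $u(z^*)=u(z'')-2=u(z)$. These cannot both hold, so
\[
rs\le2 .
\]
Apply Lemma \ref{interval} with $\lambda=2(1-a)/r$ and $\lambda'=2(1-b)/s$. Since $\lambda\lambda'\ge2(1-a)(1-b)\ge e^{2c}$, the contribution of $(z,z'')$ to \eqref{lhs} is at most $3\lambda\alpha+3\lambda'\beta$. Let $\tau_1,\tau_2,\tau_3$ be the pairs in the triple. Then, at the point $z$,
\[
3\lambda'\beta=3\lambda'Q\,(B_{\tau_1}B_{\tau_2}B_{\tau_3})^{2/3}\le\frac{1-b}s\,Q\sum_{i\ne j}B_{\tau_i}B_{\tau_j}.
\]
Exactly $s$ end pairs start at $z$ and rotate this triple, and they have the same value of $s$. So for fixed $z$, the terms $3\lambda'\beta$ add up to at most $Q(z)$ times the second term of \eqref{budget}. The same argument at $z''$, with $r$ and $a$, bounds the terms $3\lambda\alpha$. Adding the two types proves the proposition.
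\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a,b,c$ be as in Proposition \ref{key}. By \eqref{budget}, the sums over $\Ze$ and $\Zs$ may be extended to $Z$. Then \eqref{H2} gives
\begin{equation}\label{master}
\frac{d^2}{dt^2}H(\hQ_t|m)\ge\int\big[G^a(A,A)+G^b(B,B)+2G^c(A,B)\big]\,d\hQ_t .
\end{equation}

\textbf{Step 1: the costs $W_1^2$ and $T$.} Take $a=b=c=5/32$. This is allowed because $2(27/32)^2>1.42$ and $e^{5/16}<1.37$. The integrand in \eqref{master} is then $G^c(A+B,A+B)$. We have $16c=5/2$ and $16c(1-c)>2$. By Lemma \ref{quadratic}, the integrand is at least $\frac14K_\kappa(\bar A+\bar B)^2$. The first two bounds follow from \eqref{action}.

\textbf{Step 2: the weak costs.} Take $(a,b,c)=(0,\frac12,0)$, and put $B_i:=\sum_{\tau\ni i}B_\tau$. By \eqref{master} and \eqref{sites},
\begin{equation}\label{weak}
\frac{d^2}{dt^2}H(\hQ_t|m)\ge\frac12\sum_{i=1}^n\int B_i^2\,d\hQ_t .
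\end{equation}
Let $N_i(z,z'):=N(z,z')\1_{z_i\ne z'_i}$. In both types, as many geodesics use the site $i$ in their first step as in their second step. Hence $N_iN=NN_i$.

The measure $P(x,z):=f(x)e^{tN}(x,z)g_t(z)$ is a coupling of $\nu_0$ and $\hQ_t$, and
\[
\sum_zP(x,z)B_i(z)=f(x)\big(e^{tN}N_ie^{(1-t)N}g\big)(x)=f(x)\big(N_ie^Ng\big)(x).
\]
If $x_i\ne y_i$, every geodesic from $x$ to $y$ changes the site $i$ at least once. With $d=d(x,y)$, we then have
\[
(N_ie^N)(x,y)=\frac1{d!}\sum_{k=0}^{d-1}(N^kN_iN^{d-1-k})(x,y)\ge e^N(x,y).
\]
Therefore $\sum_zP(x,z)B_i(z)\ge\sum_y\hpi(x,y)\1_{x_i\ne y_i}$. By Jensen's inequality, applied conditionally on $x$, the right-hand side of \eqref{weak} is at least $\frac12\widetilde T_\to(\hpi)$. The bound with $\widetilde T_\leftarrow$ follows by reversing time.

\textbf{Step 3: the upper bounds.} Let $x$ be the nondecreasing word, and let $k:=\min(D,\lfloor n/2\rfloor)\ge D/2$. There are $k$ disjoint active pairs at $x$. Indeed, if $\kappa_1\ge n/2$, match the last $D$ sites with the first $D$ sites. Otherwise, match $i$ with $i+\lfloor n/2\rfloor$ for $i\le\lfloor n/2\rfloor$.

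Let $y$ be obtained by exchanging all these pairs. The words $x$ and $y$ differ at $2k$ sites, so $d(x,y)=k$. A geodesic changes each of these sites exactly once, and no other site. Thus $|[x,y]|\le4^k$. On $S_n$ the transpositions used are forced, and $|[x,y]|=2^k$. Inequality \eqref{convex} with $\nu_0=\delta_x$, $\nu_1=\delta_y$, $t=1/2$ and $C=KW_1^2$ gives $Kk^2/8\le\log|[x,y]|$. Hence $K\le16\log4/D$ in general, and $K\le16\log2/(n-1)$ on $S_n$.
\end{proof}

\subsubsection{The discrete hypercube}
\begin{proof}[Proof of Theorem \ref{cube}]
Let $A_i$ and $B_i$ be the rates in direction $i$. An end pair differs at two sites $i,j$, and in Lemma \ref{interval} we have $k\beta=2(QB_iB_j)(z)$ and $k\alpha=2(QA_iA_j)(z'')$. Taking $\lambda=\lambda'=1$, we get for every system
\begin{equation}\label{keycube}
\sum_pw_p(2-\Lambda_p)\le\sum_{\Ze}Q\Big(\bar A^2-\sum_iA_i^2\Big)+\sum_{\Zs}Q\Big(\bar B^2-\sum_iB_i^2\Big).
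\end{equation}
An edge has at most one direction, so $A_iB_i=0$. By \eqref{H2}, the second derivative of the entropy is at least
\[
\int\sum_i(A_i+B_i)^2\,d\hQ_t\ge\frac1n\int(\bar A+\bar B)^2\,d\hQ_t .
\]
We conclude by \eqref{action}.
\end{proof}

\subsubsection{Exact midpoints}
\begin{proof}[Proof of Theorem \ref{mid}]
Let $m$ be the counting measure and let $L=1$ on the edges. On the hypercube this only multiplies both sides of \eqref{keycube} by a constant. Every system satisfies
\begin{equation}\label{local}
\sum_pw_p(2-\Lambda_p)\le\Big(1-\frac\delta2\Big)\Big(\sum_{\Ze}Q\bar A^2+\sum_{\Zs}Q\bar B^2\Big).
\end{equation}
On the hypercube this follows from \eqref{keycube}. On $\X_\kappa$ it follows from Proposition \ref{key} with $(a,b,c)=(\frac14,\frac14,0)$ and from Lemma \ref{quadratic}.

Write $S$ for the Shannon entropy. Among the laws of random geodesics $\Gamma$ with $\Gamma_0\sim\nu_0$ and $\Gamma_\ell\sim\nu_1$, first minimize $\E\ell$, then minimize $\E\ell^2$, and then maximize $S(\Gamma)$. An optimizer exists by compactness. The secondary minimization is a standard device in $L^1$ transport \cite{AP03}. With $u$ as in Lemma \ref{structure}, the path $\Gamma$ is almost surely directed. So the integer-valued function $v:=\lfloor u\rfloor$ increases by one at each step. Define
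\[
J:=(v(\Gamma_0),v(\Gamma_\ell)),\qquad\Gamma_-:=\Gamma_{\lfloor\ell/2\rfloor},\qquad\Gamma_+:=\Gamma_{\lceil\ell/2\rceil}.
\]
We call $J$ the \emph{label} of $\Gamma$.

\textbf{Step 1: concavity for a fixed label.} We prove that
\begin{equation}\label{step1}
S(\Gamma_-|J)+S(\Gamma_+|J)\ge S(\Gamma_0|J)+S(\Gamma_\ell|J)+\delta\,\E\lfloor\ell^2/4\rfloor .
\end{equation}
Condition on $J=(a,b)$, so that $\ell=b-a$. Let $\nu_0',\nu_1'$ be the conditional laws of the endpoints. Their supports are at distance at least $\ell$, since $v$ is $1$-Lipschitz. So their $W_1$-optimal couplings are exactly those carried by $\{d=\ell\}$.

By the choice of $\Gamma$, its conditional law has maximal entropy among the laws of geodesics of length $\ell$ with these marginals. It is therefore uniform given the endpoints. As $L^\ell(x,y)$ counts the geodesics from $x$ to $y$, the law of the endpoints minimizes $H(\cdot|R)$ among the optimal couplings. Let $u',f,g$ be given by Lemma \ref{structure} for $\nu_0',\nu_1'$. In the rest of this step, arrows and $N$ refer to $u'$. Every directed path from $x\in\supp\nu'_0$ to $y\in\supp\nu'_1$ has positive conditional probability. Hence it has length $\ell$, and its probability is $f(x)g(y)/\ell!$.

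The conditional law of $\Gamma_j$ is thus $f^{(j)}g^{(j)}$, where $f^{(j)}:=(N^*)^jf$ and $g^{(j)}:=N^{\ell-j}g/\ell!$. Let $Z_j$ be its support and $s_j$ its entropy. The sets $Z_j$ are disjoint, because $v=a+j$ on $Z_j$. If $z\in Z_j$, $z'\in Z_{j'}$ and $z\to z'$, concatenation gives a directed path of length $j+1+\ell-j'$ between the two supports, so $j'=j+1$. Similarly, if $z\to z'\to z''$ with $z\in Z_j$ and $z''\in Z_{j'}$, then $j'=j+2$ and $z'\in Z_{j+1}$.

Fix $0<k<\ell$. By the above, $Z_{k-1}\cup Z_k\cup Z_{k+1}$, with the functions equal to $f^{(j)}$ and $g^{(j)}$ on $Z_j$, is a system. Its weights $w_p$ form the conditional law of $(\Gamma_{k-1},\Gamma_k,\Gamma_{k+1})$. Hence
\[
\sum_pw_p=1,\qquad\sum_pw_p\Lambda_p=2s_k-s_{k-1}-s_{k+1}.
\]
Moreover $\bar B=1$ on $\Zs=Z_{k-1}$, and $\bar A=1$ on $\Ze=Z_{k+1}$. So \eqref{local} reads $2s_k-s_{k-1}-s_{k+1}\ge\delta$. The sequence $s_k-\frac\delta2k(\ell-k)$ is therefore concave, which gives
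\[
s_k+s_{\ell-k}\ge s_0+s_\ell+\delta k(\ell-k),\qquad0\le k\le\ell .
\]
Take $k=\lfloor\ell/2\rfloor$ and average over $J$ to obtain \eqref{step1}.

\textbf{Step 2: two exchange properties.}

(P1) \emph{If two paths of positive probability, with labels $(a,b)$ and $(a',b')$, have a common vertex, then $(a-a')(b-b')\ge0$.} Exchange their portions after that vertex. This produces two directed paths, preserves the endpoint marginals and the total length, and changes the sum of the squared lengths by $2(a-a')(b-b')$. The minimality of $\E\ell^2$ gives the claim.

(P2) \emph{Given that $v(\Gamma_0)=a$ and $z\in\Gamma$, the portions of $\Gamma$ before and after $z$ are independent. The same holds given that $v(\Gamma_\ell)=b$ and $z\in\Gamma$.} On either event, one of the two portions has a fixed length. Replacing their conditional joint law by the product of its marginals thus preserves the laws of $\Gamma_0$, $\Gamma_\ell$ and $\ell$. It strictly increases $S(\Gamma)$ unless the portions are already independent.

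\textbf{Step 3: the entropy of the label.} We prove that
\begin{equation}\label{step3}
S(J|\Gamma_-)+S(J|\Gamma_+)\le S(J|\Gamma_0)+S(J|\Gamma_\ell).
\end{equation}
Let $\eta(s,s'):=(s+s')\log(s+s')-s\log s-s'\log s'$ for $s,s'\ge0$. This function is nondecreasing in each variable and vanishes on the axes. It is concave and $1$-homogeneous, hence superadditive.

If $J=(a,b)$, then $v(\Gamma_-)=\lfloor\frac{a+b}2\rfloor$ and $v(\Gamma_+)=\lceil\frac{a+b}2\rceil$. So a given value of $\Gamma_-$, or of $\Gamma_+$, leaves two consecutive possibilities for $a+b$. By (P1) it leaves at most two labels. If there are two, they have the form $j=(a,b)$ and $j'\in\{(a,b+1),(a+1,b)\}$. Call such a pair $(j,j')$ of labels of positive probability \emph{adjacent}, and put $h:=\lceil\frac{a+b}2\rceil$. A path with label $j$ or $j'$ has exactly one vertex at which $v=h$. This vertex is $\Gamma_-$ for both labels if $a+b$ is even, and $\Gamma_+$ for both labels if $a+b$ is odd. Consequently
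\[
S(J|\Gamma_-)+S(J|\Gamma_+)=\sum_{(j,j')\text{ adjacent}}I(j,j'),
\]
where
\[
I(j,j'):=\sum_{z:\,v(z)=h}\eta\big(\Pb(J=j,z\in\Gamma),\,\Pb(J=j',z\in\Gamma)\big).
\]

Suppose that $j'=(a,b+1)$. By (P2), for $i\in\{j,j'\}$,
\[
\Pb(J=i,\Gamma_0=x)=\sum_{z:\,v(z)=h}\Pb(J=i,z\in\Gamma)\ \Pb\big(\Gamma_0=x\,\big|\,v(\Gamma_0)=a,\ z\in\Gamma\big).
\]
The last factor is the same for both labels. Superadditivity and homogeneity of $\eta$ give
\[
I(j,j')\le\sum_x\eta\big(\Pb(J=j,\Gamma_0=x),\,\Pb(J=j',\Gamma_0=x)\big).
\]
Fix $x$ and let $p_b:=\Pb(J=(v(x),b),\Gamma_0=x)$. By monotonicity and telescoping,
\[
\sum_b\eta(p_b,p_{b+1})\le\sum_b\eta\Big(\sum_{b'\le b}p_{b'},\,p_{b+1}\Big)=\nu_0(x)\,S(J|\Gamma_0=x).
\]
So the adjacent pairs with $j'=(a,b+1)$ contribute at most $S(J|\Gamma_0)$. By the second half of (P2), those with $j'=(a+1,b)$ contribute at most $S(J|\Gamma_\ell)$. This proves \eqref{step3}.

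Every random variable $V$ satisfies $S(V)=S(J)+S(V|J)-S(J|V)$. Hence \eqref{step1} and \eqref{step3} imply \eqref{midH}.

\textbf{Step 4: sets.} Let $\nu_0$ and $\nu_1$ be uniform on $E$ and $F$. Both $\Gamma_-$ and $\Gamma_+$ lie in $M:=M(E,F)$, so \eqref{midH} gives
\[
\log\frac{|M|}{\sqrt{|E||F|}}\ge\frac\delta2\,\E\lfloor\ell^2/4\rfloor .
\]
We have $\ell\ge d(E,F)$, and $\lfloor k^2/4\rfloor\ge2k^2/9$ for every nonnegative integer $k\ne1$. This proves \eqref{BM} unless $d(E,F)=1$.

In that case let $p:=\Pb(\ell=1)$. If $p\le3/4$, the right-hand side above is at least $\delta/8$. If $p>3/4$, note that both endpoints of an edge are midpoints, so $|M\cap E|\ge p|E|$ and $|M\cap F|\ge p|F|$. As $E$ and $F$ are disjoint, $|M|\ge\frac32\sqrt{|E||F|}$. Finally $\log\frac32\ge\delta/9$, because $\delta\le2$.
\end{proof}

\subsubsection{The Erbar--Maas curvature}
\begin{proof}[Proof of Theorem \ref{EM}]
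Let $\theta(a,b):=\int_0^1a^{1-s}b^s\,ds$ be the logarithmic mean. Let $\rho>0$ and $\psi$ be functions on $S_n$. For an oriented edge $\xi=(x,y)$, let $\theta_\xi$ and $\partial_i\theta_\xi$ be the values of $\theta$ and $\partial_i\theta$ at $(\rho(x),\rho(y))$. Put $\nabla_\xi:=\psi(y)-\psi(x)$ and $r_\xi:=\log(\rho(y)/\rho(x))$. With sums over all oriented edges, set
\[
\mathcal A:=\sum_\xi\theta_\xi\nabla_\xi^2,\qquad
\mathcal B:=\sum_\xi\Big[\tfrac12\big(\partial_1\theta_\xi\,L\rho(x)+\partial_2\theta_\xi\,L\rho(y)\big)\nabla_\xi^2-\theta_\xi\nabla_\xi\big(L\psi(y)-L\psi(x)\big)\Big].
\]
By the criterion of Erbar and Maas \cite{EM12} (see \cite[Theorem 2.2]{EMT15}), $\binom n2\Ric_n$ is the infimum of $\mathcal B/\mathcal A$ over all $\rho>0$ and all nonconstant $\psi$. Below, $\gtrsim$ and $\asymp$ hide positive absolute constants.

\textbf{Step 1: the upper bound.} Let $\rho(x)$ be proportional to $n^{\text{number of cycles of }x}$, with total mass one. This is the Ewens measure with parameter $n$. Let $\psi=\log\rho$. Then $\theta_\xi\nabla_\xi=\rho(y)-\rho(x)$ and $\partial_1\theta_\xi\nabla_\xi^2=e^{r_\xi}-1-r_\xi$. Summation by parts gives
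\[
\mathcal A=-2\sum_x\rho\,L\psi,\qquad\mathcal B=\sum_xL\rho\,\Big(\frac{L\rho}\rho+L\psi\Big).
\]
Let $Y(x)$ be the number of pairs of points lying in the same cycle of $x$. Exactly $Y$ transpositions split a cycle, and the others merge two cycles. Hence
\[
L\psi=\Big(2Y-\tbinom n2\Big)\log n,\qquad\frac{L\rho}\rho=\Big(n-\frac1n\Big)\Big(Y-\frac1{n+1}\tbinom n2\Big).
\]
Since $\sum L\rho=0$, we have $\E_\rho Y=\binom n2/(n+1)$. It follows that
\[
\mathcal A\asymp n^2\log n,\qquad\mathcal B=\big(n-\tfrac1n\big)\big(n-\tfrac1n+2\log n\big)\operatorname{Var}_\rho(Y).
\]
Deleting points from the cycles of an Ewens permutation gives an Ewens permutation with the same parameter. So a given pair lies in one cycle with probability $\frac1{n+1}$. For two overlapping pairs, the probability that each lies in one cycle is $\frac2{(n+1)(n+2)}$. For two disjoint pairs it is $\frac{n+6}{(n+1)(n+2)(n+3)}$, and the covariance of the two events is then $\frac{2n}{(n+1)^2(n+2)(n+3)}$. Thus
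\[
\operatorname{Var}_\rho(Y)\le\frac{n^2}2\cdot\frac1n+n^3\cdot\frac2{n^2}+\frac{n^4}4\cdot\frac2{n^3}=3n .
\]
Therefore $\mathcal B/\mathcal A=O(n/\log n)$, which is the upper bound.

\textbf{Step 2: a sum of nonnegative terms.} This step is a form of the decomposition into squares of \cite{EMT15}. Now $\rho$ and $\psi$ are arbitrary. For $\xi'=(x',y')$, put
\[
\Delta(\xi,\xi'):=\partial_1\theta_\xi\,\rho(x')+\partial_2\theta_\xi\,\rho(y')-\theta_{\xi'},\qquad
\Phi(\xi,\xi'):=\Delta(\xi,\xi')\nabla_\xi^2+\theta_\xi(\nabla_\xi-\nabla_{\xi'})^2 .
\]
Both are nonnegative by Lemma \ref{deficit}. Write $\xi\tau=(x\tau,y\tau)$. By Euler's identity for $\theta$,
\[
\mathcal B=\sum_{\xi,\tau}\Big[\tfrac12\big(\Delta(\xi,\xi\tau)+\theta_{\xi\tau}-\theta_\xi\big)\nabla_\xi^2-\theta_\xi\nabla_\xi(\nabla_{\xi\tau}-\nabla_\xi)\Big]=\frac12\sum_{\xi,\tau}\Phi(\xi,\xi\tau).
\]
The second equality holds because $\xi\mapsto\xi\tau$ is an involution. The same identity holds with multiplication on the left. Averaging the two, we get
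\[
4\mathcal B=\sum_{\xi=(x,x\sigma)}\ \sum_\tau\Big[\Phi\big(\xi,(x\tau,x\sigma\tau)\big)+\Phi\big(\xi,(x\tau,x\tau\sigma)\big)\Big].
\]

Each left coset $U$ of the group of permutations of a triple induces a graph $K_{3,3}$. For oriented edges of $U$, write $(x,y)\parallel(x',y')$ if they have no common vertex and $x\sim x'$. Let $\Phi_U:=\sum_{\xi\parallel\xi'}\Phi(\xi,\xi')$. An edge $\xi=(x,x\sigma)$ lies in $n-2$ such cosets. The transpositions $\tau$ which share exactly one point with $\sigma$ produce each of the four edges $\xi'\parallel\xi$ of each of these cosets exactly once. The choice $\tau=\sigma$ produces the reversed edge $\bar\xi$. Hence
\begin{equation}\label{Bsum}
4\mathcal B\ge\sum_U\Phi_U+2\sum_\xi\Delta(\xi,\bar\xi)\nabla_\xi^2 .
\end{equation}
From $\partial_1\theta_\xi=(e^{r}-1-r)/r^2$ and $\partial_2\theta_\xi=(e^{-r}-1+r)/r^2$, where $r=r_\xi$, one computes $\Delta(\xi,\bar\xi)=2\theta_\xi\big(\frac{\sinh r}r-1\big)$.

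\textbf{Step 3: the estimate on $K_{3,3}$.} We claim that, for each edge $\xi$ of $U$,
\begin{equation}\label{K33}
\Phi_U\gtrsim\frac{\theta_\xi\nabla_\xi^2}{1+|r_\xi|}.
\end{equation}
Name the two sides $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$, with $\xi=(x_1,y_1)$. By symmetry and homogeneity, assume that $\rho(x_1)=1$, $\rho(y_1)=\varepsilon\le1$ and $\nabla_\xi=1$. Put $l:=1+|r_\xi|$, so that $\theta_\xi\asymp1/l$. Suppose that $\Phi_U\le c_0/l^2$. We derive a contradiction when $c_0$ is a small enough absolute constant. The hidden constants do not depend on $c_0$.

For $j,k\in\{2,3\}$, let $\xi_{jk}:=(y_j,x_k)$ and $r_{jk}:=r_{\xi_{jk}}$. Since $\xi\parallel\xi_{jk}$, we have $\theta_\xi(1-\nabla_{\xi_{jk}})^2\le c_0/l^2$, so $\nabla_{\xi_{jk}}\ge1/2$. Consequently
\begin{equation}\label{small}
\Delta(\xi_{jk},\xi')\le4c_0/l^2\qquad\text{whenever }\xi'\parallel\xi_{jk}.
\end{equation}
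We apply Lemma \ref{deficit} to three such edges $\xi'$. Write $j'=5-j$ and $k'=5-k$.
\begin{itemize}
\item Take $\xi'=\xi$ and $h:=r_\xi-r_{jk}$. If $|h|\ge1$, then $\Delta(\xi_{jk},\xi)\gtrsim e^{h_+}/(l+h_+)^2\gtrsim l^{-2}$, which contradicts \eqref{small}. So $|h|<1$ and $e^{r_{jk}}\asymp\varepsilon$.
\item Take $\xi'=(x_1,y_{j'})$. As $\rho(x_1)=1$, the lemma and \eqref{small} force $|r_{\xi'}-r_{jk}|<1$. So $\rho(y_{j'})\asymp\varepsilon$.
\item Take $\xi'=(x_{k'},y_1)$. As $\rho(y_1)e^{-r_{jk}}\asymp1$, they again force $|r_{\xi'}-r_{jk}|<1$. So $\rho(x_{k'})\asymp1$.
\end{itemize}
These conclusions hold for all $j,k$. Hence $\varepsilon\asymp e^{r_{22}}=\rho(x_2)/\rho(y_2)\asymp1/\varepsilon$, and so $\rho\asymp1$ on $U$. But $\xi_{22}\parallel\bar\xi_{33}$, which gives
\[
\Phi_U\ge\theta_{\xi_{22}}(\nabla_{\xi_{22}}+\nabla_{\xi_{33}})^2\gtrsim1 .
\]
This is the required contradiction, and \eqref{K33} is proved.

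Average \eqref{K33} over the $18$ oriented edges of $U$, and insert the result in \eqref{Bsum}:
\[
\mathcal B\gtrsim\sum_\xi\theta_\xi\nabla_\xi^2\Big[\frac{n-2}{1+|r_\xi|}+\Big(\frac{\sinh r_\xi}{r_\xi}-1\Big)\Big]\gtrsim\frac n{\log n}\,\mathcal A .
\]
For the last inequality, use the first term when $|r_\xi|\le2\log n$ and the second term otherwise.
\end{proof}

\section{Appendix A: two elementary lemmas}

\begin{lemma}\label{quadratic}
Let $z\in\X_\kappa$, and let $v$ be a nonnegative vector indexed by the active pairs. Put $\bar v:=\sum_\tau v_\tau$ and $v_i:=\sum_{\tau\ni i}v_\tau$. For $0\le c\le1/2$,
\begin{equation}\label{sites}
G^c(v,v)\ge c\sum_{i=1}^nv_i^2+(1-2c)\sum_\tau v_\tau^2 .
\end{equation}
For $0\le c\le1/4$,
\[
G^c(v,v)\ge\max\Big\{\frac{4c}{n-1},\ \frac{4c(1-c)}D\Big\}\,\bar v^2 .
\]
If $q=2$, then $G^c(v,v)\ge\bar v^2/D$.
\end{lemma}

\begin{proof}
Inequality \eqref{sites} follows by comparing coefficients. Since $\sum_iv_i=2\bar v$, the Cauchy--Schwarz inequality bounds its right-hand side from below by $\big(\frac{4c}n+\frac{2(1-2c)}{n(n-1)}\big)\bar v^2$. This is at least $\frac{4c}{n-1}\bar v^2$ when $c\le1/4$.

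Let $I$ be the set of the $D$ sites $i$ with $z_i\ne1$. Every active pair meets $I$. For $i\in I$, write $v_i=s_i+t_i$, where $s_i$ is the sum over the active pairs $\{i,j\}$ with $j\notin I$. Then $\sum_{i\in I}(2s_i+t_i)=2\bar v$. Two pairs counted in the same $s_i$ never form a rainbow triple. Comparing coefficients again,
\[
G^c(v,v)\ge\sum_{i\in I}\big(s_i^2+2cs_it_i+ct_i^2\big)=\sum_{i\in I}\big((1-c)s_i^2+c(s_i+t_i)^2\big)\ge c(1-c)\sum_{i\in I}(2s_i+t_i)^2 .
\]
The last sum is at least $4\bar v^2/D$. If $q=2$, then $t_i=0$, and the first inequality gives $G^c(v,v)\ge\sum_{i\in I}s_i^2\ge\bar v^2/D$.
\end{proof}

\begin{lemma}\label{deficit}
Let $\xi$ and $\xi'=(x',y')$ be oriented edges. Put $r=r_\xi$ and $r_-=\max(-r,0)$. Then $\Delta(\xi,\xi')\ge0$. If $|r_{\xi'}-r|\ge1$, then
\[
\Delta(\xi,\xi')\ge(1-e^{-1/2})^2\,\frac{\max\{\rho(x'),\ \rho(y')e^{-r}\}}{(2+r_-)^2}.
\]
\end{lemma}

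\begin{proof}
With $a=\rho(x')$ and $b=\rho(y')e^{-r}$, the definition of $\theta$ gives
\[
\Delta(\xi,\xi')=\int_0^1e^{sr}\big[(1-s)a+sb-a^{1-s}b^s\big]\,ds .
\]
The bracket is concave in $s$. It vanishes at $0$ and $1$, and equals $\frac12(\sqrt a-\sqrt b)^2$ at $1/2$. So it is at least $\min(s,1-s)(\sqrt a-\sqrt b)^2$, which is the refined Young inequality of \cite{KM10}. Next,
\[
\int_0^1e^{sr}\min(s,1-s)\,ds=\Big(\int_0^{1/2}e^{sr}\,ds\Big)^2\ge\frac1{(2+r_-)^2}.
\]
Finally $\log(b/a)=r_{\xi'}-r$. If this is at least one in absolute value, then $(\sqrt a-\sqrt b)^2\ge(1-e^{-1/2})^2\max(a,b)$.
\end{proof}

\section{Appendix B: proofs of Lemmas \ref{structure} and \ref{second}}

\begin{proof}[Proof of Lemma \ref{structure}]
As $\gamma\to0$ we have $R^\gamma=\gamma^dR\,(1+o(1))$. Hence, uniformly in $\pi$,
\[
H(\pi|R^\gamma)=\log(1/\gamma)\iint d\,d\pi+H(\pi|R)+o(1).
\]
So every limit point of the minimizers is $W_1$-optimal and minimizes $H(\cdot|R)$ among the optimal couplings. This minimizer is unique by strict convexity.

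We use the strict complementarity theorem \cite{GT56}: a linear program in standard form with an optimal solution has primal and dual optimal solutions for which a primal variable is positive exactly when the corresponding dual constraint is tight. It provides functions $u_0$ on $\supp\nu_0$ and $u_1$ on $\supp\nu_1$ with $u_1(y)-u_0(x)\le d(x,y)$, whose equality set $\Sigma$ is the support of some optimal coupling $\pi^*$. The optimal couplings are exactly the couplings carried by $\Sigma$.

The function $u(z):=\min_x\{u_0(x)+d(x,z)\}$ is $1$-Lipschitz. Every point of either support belongs to a pair in $\Sigma$. It follows that $u=u_1$ on $\supp\nu_1$. For $(x,y)\in\Sigma$ we then get $u_0(x)\ge u(x)\ge u(y)-d(x,y)=u_0(x)$, so $u=u_0$ on $\supp\nu_0$.

The support of $\hpi$ is all of $\Sigma$. Otherwise a small move towards $\pi^*$ would decrease $H(\cdot|R)$, because $s\log s$ has slope $-\infty$ at $0$. The Lagrange conditions now say that $\log(\hpi/R)$ is, on $\Sigma$, the sum of a function of $x$ and a function of $y$. By \eqref{expN}, this is the stated form of $\hpi$. Finally,
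\[
m(z)f_t(z)g_t(z)=\sum_{x,y}m(x)f(x)\,e^{tN}(x,z)\,e^{(1-t)N}(z,y)\,g(y),
\]
which equals \eqref{bridge} by \eqref{expN}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
The set $Z$ is the union of the directed paths from $\supp\nu_0$ to $\supp\nu_1$. It does not depend on $t$, and it has the property required of a system. Also, a directed path which starts where $f_t>0$ and ends where $g_t>0$ lies in $Z$. In particular $\bar A=N^*f_t/f_t$ and $\bar B=Ng_t/g_t$ on $Z$. For $\rho=f_tg_t$, we thus have
\[
\partial_t\rho=(\bar A-\bar B)\rho,\qquad\partial_t^2\rho=\big((N^*)^2f_t\big)g_t-2(N^*f_t)(Ng_t)+f_t\,N^2g_t .
\]
Multiply the three products on the right by $m(z)$. They become the sums of $w_p$ over the $2$-paths which have $z$ as their last, middle and first point, respectively. Since the total mass is constant,
\[
\frac{d^2}{dt^2}H(\hQ_t|m)=\sum_Zm\,\frac{(\partial_t\rho)^2}\rho+\sum_Zm\,\partial_t^2\rho\,\log\rho=\int(\bar A-\bar B)^2\,d\hQ_t+\sum_pw_p\Lambda_p .
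\]
By \eqref{defw}, $\int\bar A\bar B\,d\hQ_t=\sum_pw_p$. This gives \eqref{H2}.

With $d=d(x,y)$, formula \eqref{expN} shows that $(Ne^N)(x,y)=d\,e^N(x,y)$ and $(N^2e^N)(x,y)=d(d-1)\,e^N(x,y)$. In terms of the scalar product of $L^2(m)$, it follows that
\[
\int\bar A\,d\hQ_t=\int\bar B\,d\hQ_t=\langle f,Ne^Ng\rangle=W_1(\nu_0,\nu_1),\qquad
\int\bar A\bar B\,d\hQ_t=\langle f,N^2e^Ng\rangle=T(\hpi).
\]
Inequality \eqref{action} follows from Jensen's inequality and from $(\bar A+\bar B)^2\ge4\bar A\bar B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP03} L.~Ambrosio and A.~Pratelli. Existence and stability results in the $L^1$ theory of optimal transportation. In \emph{Optimal transportation and applications}, Lecture Notes in Math. 1813, pages 123--160. Springer, 2003.

\bibitem{EM12} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.}, 206:997--1038, 2012.

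\bibitem{EMT15} M.~Erbar, J.~Maas and P.~Tetali. Discrete Ricci curvature bounds for Bernoulli--Laplace and random transposition models. \emph{Ann. Fac. Sci. Toulouse Math.}, 24:781--800, 2015.

\bibitem{FM16} M.~Fathi and J.~Maas. Entropic Ricci curvature bounds for discrete interacting systems. \emph{Ann. Appl. Probab.}, 26:1774--1806, 2016.

\bibitem{GT56} A.~J. Goldman and A.~W. Tucker. Theory of linear programming. In \emph{Linear inequalities and related systems}, Ann. of Math. Studies 38, pages 53--97. Princeton University Press, 1956.

\bibitem{GRST14} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali. Displacement convexity of entropy and related inequalities on graphs. \emph{Probab. Theory Related Fields}, 160:47--94, 2014.

\bibitem{GRST21} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali. Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 22:1207--1232, 2021.

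\bibitem{Hil14a} E.~Hillion. $W_{1,+}$-interpolation of probability measures on graphs. \emph{Electron. J. Probab.}, 19, no.~92, 2014.

\bibitem{Hil14b} E.~Hillion. Entropy along $W_{1,+}$-geodesics on graphs. arXiv:1406.5089.

\bibitem{KM10} F.~Kittaneh and Y.~Manasrah. Improved Young and Heinz inequalities for matrices. \emph{J. Math. Anal. Appl.}, 361:262--269, 2010.

\bibitem{KL19} B.~Klartag and J.~Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.}, 247:85--107, 2019.

\bibitem{Leo16} C.~L\'eonard. Lazy random walks and optimal transport on graphs. \emph{Ann. Probab.}, 44:1864--1915, 2016.

\bibitem{LV09} J.~Lott and C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.}, 169:903--991, 2009.

\bibitem{NNS} W.~Neeranartvong, J.~Novak and N.~Sothanaphan. A curved Brunn--Minkowski inequality for the symmetric group. arXiv:1506.00928.

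\bibitem{OV12} Y.~Ollivier and C.~Villani. A curved Brunn--Minkowski inequality on the discrete hypercube. \emph{SIAM J. Discrete Math.}, 26:983--996, 2012.

\bibitem{RS} M.~Rapaport and P.-M. Samson. Criteria for entropic curvature on graph spaces. arXiv:2303.15874.

\bibitem{Sam17} P.-M. Samson. Transport-entropy inequalities on locally acting groups of permutations. \emph{Electron. J. Probab.}, 22, 2017.

\bibitem{Sam22} P.-M. Samson. Entropic curvature on graphs along Schr\"odinger bridges at zero temperature. \emph{Probab. Theory Related Fields}, 184:859--937, 2022. arXiv:2003.05179.

\bibitem{Stu06} K.-T. Sturm. On the geometry of metric measure spaces. I. \emph{Acta Math.}, 196:65--131, 2006.

\bibitem{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{Yan} M.~Yancey. Probabilistic and geometrical applications to graph theory. arXiv:1705.09725.

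\end{thebibliography}

\end{document}
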